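\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\err}{\operatorname{err}}

\title[One Taylor expansion and one bisection]{One Taylor expansion and one bisection:\\ a short proof of the Kern--Lyons theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kern and Lyons proved that a rough path in a connected graded cocommutative Hopf algebra, acting on a manifold through a pseudo bialgebra map, generates an almost-flow, and hence a unique local flow satisfying Davie's formula. We give a short, self-contained proof in the same generality. All the almost-flow estimates follow from one application of Taylor's theorem on a finite-dimensional space. Existence, uniqueness and Lipschitz continuity of the flow all follow from one a priori bound, applied in two different norms.
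\end{abstract}

\maketitle

\section{The theorem}

We use the setting of Kern and Lyons \cite{KL}. Let $M$ be a smooth $d$-dimensional manifold without boundary. Let $H=\bigoplus_{m\ge0}H_m$ be a real, connected, graded, cocommutative Hopf algebra, with product $\star$, coproduct $\Delta$ and $\dim H_m<\infty$. Let $F$ be a \emph{pseudo bialgebra map}, that is, a linear map from $H$ to the smooth differential operators on $M$ such that
\[
F(1)=\id,\qquad F(a\star b)=F(a)F(b),\qquad F(a)(\phi\psi)=\sum F(a')\phi\cdot F(a'')\psi ,
\]
where $\Delta a=\sum a'\otimes a''$.

Fix $\alpha\in(0,1)$, and put $N=\lfloor1/\alpha\rfloor$ and $\theta=(N+1)\alpha>1$. Throughout,
\[
0\le s\le u\le t\le T\qquad\text{and}\qquad \tau=t-s .
\]
Write $\equiv$ for equality in all degrees $\le N$. An \emph{$\alpha$-rough path} is a family $X_{s,t}=1+\sum_{m=1}^NX^{(m)}_{s,t}$, with $X^{(m)}_{s,t}\in H_m$, such that
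\[
\Delta X_{s,t}\equiv X_{s,t}\otimes X_{s,t},\qquad X_{s,u}\star X_{u,t}\equiv X_{s,t},\qquad X^{(m)}_{s,t}=O(\tau^{m\alpha}).
\]
Let $L_{s,t}$ be $\log X_{s,t}$, truncated at degree $N$. Since $X\otimes1$ and $1\otimes X$ commute,
$\Delta\log X\equiv\log(X\otimes X)\equiv\log X\otimes1+1\otimes\log X$.
So $L_{s,t}$ lies in the finite-dimensional space $P$ of primitive elements of $H_1\oplus\dots\oplus H_N$. For $p\in P$ the operator $F(p)$ is a derivation, that is, a vector field. Let $\Phi_p$ be its time-one map, where defined. The \emph{log-ODE maps} are
\[
\mu_{s,t}=\Phi_{L_{s,t}} .
\]

We identify the domain of a chart with an open set $U\subset\R^d$. The family $\mu$ is an \emph{almost-flow} \cite[Definition 2.3 and \S2.2]{KL} if, for some $\gamma>1$, the following holds in every chart. On each compact $K\subset U$, for all small $\tau$, the maps $\mu_{s,t}$ and $g=\mu_{u,t}\circ\mu_{s,u}-\mu_{s,t}$ are defined, and
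\[
\sup_K|\mu_{s,t}-\id|=O(\tau^\alpha),\qquad \Lip_K(\mu_{s,t})\le1+o(1),\qquad \sup_K|g|+\Lip_K(g)=O(\tau^\gamma).
\]

For a family of functions $f$ indexed by $s,u,t$, we write $f=O_\infty(\tau^\beta)$ if, on each compact $K\subset U$, the function $f$ is defined and smooth for small $\tau$, and $f$ and each of its derivatives are $O(\tau^\beta)$, uniformly on $K$ and in $s,u,t$. This implies $\Lip_K(f)=O(\tau^\beta)$: for nearby points use the derivative bound on a compact neighbourhood of $K$, and for the other pairs use the bound on $f$.

The main theorem of \cite{KL} is the last assertion of the following statement.

\begin{thm}[{cf.\ \cite[Theorem 4.5]{KL}}]\label{main}
In every chart $U$, for every $\phi\in C^\infty(U)$,
\begin{equation}\label{two}
\phi\circ\mu_{u,t}\circ\mu_{s,u}=F(X_{s,t})\phi+O_\infty(\tau^\theta).
\end{equation}
Consequently
\begin{gather}
\phi\circ\mu_{s,t}=F(X_{s,t})\phi+O_\infty(\tau^\theta),\label{one}\\
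\mu_{s,t}=\id+O_\infty(\tau^\alpha),\qquad \mu_{u,t}\circ\mu_{s,u}=\mu_{s,t}+O_\infty(\tau^\theta).\label{af}
\end{gather}
In particular, $\mu$ is an almost-flow on $M$.
\end{thm}

Its purpose is to solve the rough differential equation, and we prove that conclusion too. An \emph{admissible domain} is a relatively open set $\Omega$ of triples $(s,t,x)$, $x\in M$, that contains every $(s,s,x)$, and contains $(s,u,x)$ whenever it contains $(s,t,x)$. For each compact $K$, it then contains all triples with $x\in K$ and $\tau$ small. Any union of sets $\{\tau<\delta_j,\ x\in U_j\}$, with $\delta_j>0$ and $(U_j)$ an open cover, is admissible. A \emph{local flow} is a map $\eta:\Omega\to M$ such that $\eta_{s,t}x=\eta_{u,t}\eta_{s,u}x$ whenever both sides are defined. For a partition $\pi=\{s=t_0<\dots<t_n=t\}$ of mesh $|\pi|$, put
\[
\mu^\pi_{s,t}=\mu_{t_{n-1},t_n}\circ\dots\circ\mu_{t_0,t_1}.
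\]

\begin{thm}[{cf.\ \cite[Corollary 4.9]{KL}}]\label{flow}
On an admissible domain, $\eta_{s,t}x=\lim_{|\pi|\to0}\mu^\pi_{s,t}x$ exists and is a local flow with $\alpha$-H\"older trajectories. On each compact subset $K$ of a chart, for small $\tau$,
\begin{equation}\label{close}
\sup_K|\eta_{s,t}-\mu_{s,t}|+\Lip_K(\eta_{s,t}-\mu_{s,t})=O(\tau^\theta).
\end{equation}
Davie's formula holds: for each $\phi\in C^\infty(M)$ and each compact $K\subset M$, for small $\tau$,
\begin{equation}\label{davie}
\sup_K|\phi\circ\eta_{s,t}-F(X_{s,t})\phi|=O(\tau^\theta).
\end{equation}
Every local flow satisfying \eqref{davie} agrees with $\eta$ wherever both are defined.
\end{thm}

\section{Earlier proofs, and what is new}

\subsection*{Earlier proofs}
The flow method is due to Bailleul, who treated geometric \cite{B15} and branched \cite{B21} rough paths in flat space. Lejay \cite{Le} treated general graded algebras, also in flat space. These are the shortest earlier arguments that I know. They also allow infinite dimension and finite smoothness, which are outside the scope of \cite{KL} and of this note. For arbitrary $H$ and $M$, the only proof I know is that of \cite{KL}. The known fixed point method needs a cocycle condition on the Hopf algebra, which can fail \cite{BHLZ}.

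These proofs have two stages. In the first, one expands a single log-ODE step, with an integral remainder along its trajectory, and composes two such expansions. The remainders must be estimated in the supremum norm and then, for uniqueness, in a Lipschitz or $C^1$ norm. In \cite{KL} this takes Lemmas 3.5, 3.15, 4.6, 4.7 and 4.8, an estimate of the explosion time, and Gronwall's inequality.

In the second stage one bounds $\mu^\pi-\mu$ by induction. A second estimate controls the Lipschitz constant of $\mu^\pi$, and this is fed into a telescoping sum. The second estimate is a separate induction in \cite{B15}, rests on a four-point condition in \cite{BL}, and is a hypothesis in \cite{CM}. The local version in \cite[\S2]{KL} uses two dyadic inductions, telescoping, and an extension from dyadic times.

\subsection*{What is new}
The contribution is the proof, which simplifies both stages.

\begin{enumerate}
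\item We expand the \emph{two-step} map $\Phi_q\circ\Phi_p$ in the finite-dimensional variables $(p,q)$, and insert the rough path only afterwards. This gives \eqref{two}, whose main term does not depend on $u$. No remainder is computed or composed. No Lipschitz estimate, explosion time estimate or Gronwall argument is needed.
\item We prove one bound, which says that approximate orbits stay in a ball. Two approximate orbits together form one approximate orbit in the norm $\max(|x|,|x'|,|x-x'|/h)$, and staying in a ball for this norm means staying $O(h)$ apart. This replaces both the second estimate and the telescoping sum.
\end{enumerate}

The conclusions are slightly stronger than those of \cite{KL}: Theorem \ref{main} controls all derivatives, the partitions are arbitrary, and uniqueness needs no H\"older assumption. Beyond calculus, we use only the smooth dependence of solutions of ordinary differential equations on initial values and parameters. The sewing lemma of \cite{KL} for abstract almost-flows is neither used nor reproved. We bypass it with the bounds on second derivatives in \eqref{af}.

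The ingredients have classical sources. The Taylor series of a composition of flows goes back to Lie and Gr\"obner; see \cite[\S III.5]{HLW}. The bisection in Lemma \ref{bis} is Davie's \cite{Da}. Lyons obtained convergence of Picard iterates from boundedness of their magnified differences, using the factorisation \eqref{div} below; see \cite{Ly} and \cite[Chapter 5]{LCL}. Lemma \ref{pair} carries that idea over to discrete orbits.

Section \ref{trees} adds a short proof of the other principal result of \cite{KL}, which constructs $F$ from a connection. It is independent of the rest.

\section{Proof of Theorem \ref{main}}

The equation $\dot z=F(p)(z)$ depends smoothly on $p\in P$, and its solutions are constant when $p=0$. Hence
\[
G(p,q,x)=\phi(\Phi_q\Phi_px)
\]
is defined and smooth on a neighbourhood of $\{(0,0)\}\times U$ in $P\times P\times U$. Since $r\mapsto\Phi_{rp}$ is the flow of $F(p)$, differentiating first in $r'$ and then in $r$ gives
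\[
\partial_r^i\partial_{r'}^j\,G(rp,r'q,x)\big|_{r=r'=0}=F(p)^iF(q)^j\phi(x)=F(p^{\star i}\star q^{\star j})\phi(x).
\]
Taylor's theorem in $(p,q)$ therefore reads
\begin{equation}\label{taylor}
G(p,q,\cdot)=F(S)\phi+O\big((|p|+|q|)^{N+1}\big),\qquad S=\sum_{i+j\le N}\frac{p^{\star i}\star q^{\star j}}{i!\,j!},
\end{equation}
uniformly on compact subsets of $U$. Derivatives in $x$ commute with derivatives in $(p,q)$, so each $x$-derivative of the remainder is again a Taylor remainder and obeys the same bound.

Now take $p=L_{s,u}$ and $q=L_{u,t}$. The property ``the component of degree $m$ is $O(\tau^{m\alpha})$ for each $m$'' is preserved by linear combinations, products and truncation. It holds for $X_{s,u}$ and $X_{u,t}$, hence for $p$, $q$ and $S$. As $p$ and $q$ have no component of degree $0$, we have $|p|+|q|=O(\tau^\alpha)$, so the remainder in \eqref{taylor} is $O_\infty(\tau^\theta)$. For the same reason,
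\[
S\equiv\exp(p)\star\exp(q)\equiv X_{s,u}\star X_{u,t}\equiv X_{s,t}.
\]
Thus $S-X_{s,t}$ lies in the finite-dimensional space $\bigoplus_{N<m\le N^2}H_m$ and is $O(\tau^\theta)$. Since $F$ is linear, \eqref{two} follows.

Taking $u=t$ gives \eqref{one}, because $L_{t,t}=0$. Finally, let $\phi$ run through the coordinate functions. Then \eqref{one} and $X_{s,t}=1+O(\tau^\alpha)$ give the first half of \eqref{af}, and subtracting \eqref{one} from \eqref{two} gives the second. \qed

\section{One bound, in two norms}

Given $C>0$, define $A$ and $\kappa$, and choose $\delta>0$, so that
\begin{equation}\label{const}
A=2C+2^{1-\theta}A,\qquad \kappa=C+2^{-\alpha}\kappa,\qquad e^{\kappa\delta^\alpha}\le2,\qquad C\delta^\alpha+2A\delta^\theta\le\tfrac14 .
\end{equation}
Here $A>0$ because $\theta>1$. Let $E$ be a normed space, with closed balls $B_r$ about $0$. For $\tau\le\delta$, let $\nu_{s,t}:E\to E$ be maps with $\nu_{t,t}=\id$ and
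\begin{equation}\label{hyp}
\begin{gathered}
\sup_{B_3}|\nu_{s,t}-\id|\le C\tau^\alpha,\qquad \Lip_{B_3}(\nu_{s,t})\le1+C\tau^\alpha,\\
\sup_{B_2}|\nu_{u,t}\circ\nu_{s,u}-\nu_{s,t}|\le C\tau^\theta .
\end{gathered}
\end{equation}
A \emph{chain} is any family $y=(y_u)_{u\in\pi}$ in $E$, indexed by a partition $\pi$ of an interval of length at most $\delta$. Its \emph{error} is
\[
\err(y)=\sum_{\text{steps }[u,v]\text{ of }\pi}|y_v-\nu_{u,v}y_u| .
\]

\begin{lem}\label{bis}
A chain that starts in $B_1$ and has error at most $\frac14$ stays in $B_2$. Moreover, for all $s\le t$ in $\pi$,
\begin{equation}\label{apriori}
|y_t-\nu_{s,t}y_s|\le2A\tau^\theta+2\err(y).
\end{equation}
\end{lem}

\begin{proof}
Put $R_{s,t}=|y_t-\nu_{s,t}y_s|$, and let $\varepsilon_{s,t}$ be the error of the restriction of $y$ to $[s,t]$. We show by induction on the number of steps in $[s,t]$ that, if $y_u\in B_2$ for all $u\in\pi\cap[s,t)$, then
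\begin{equation}\label{claim}
R_{s,t}\le e^{\kappa\tau^\alpha}(A\tau^\theta+\varepsilon_{s,t}).
\end{equation}
This is trivial for $s=t$. For $u\in\pi\cap[s,t)$, insert the points $\nu_{u,t}y_u$ and $\nu_{u,t}\nu_{s,u}y_s$ between $y_t$ and $\nu_{s,t}y_s$. Since $y_u$ and $\nu_{s,u}y_s$ lie in $B_3$, \eqref{hyp} gives
\[
R_{s,t}\le R_{u,t}+e^{C\tau^\alpha}R_{s,u}+C\tau^\theta ,
\]
and this is trivially true for $u=t$ too. Choose a step $[u,v]$ containing the midpoint of $[s,t]$. Split $[s,t]$ at $u$, and then $[u,t]$ at $v$:
\[
R_{s,t}\le e^{C\tau^\alpha}(R_{s,u}+\varepsilon_{u,v}+R_{v,t})+2C\tau^\theta .
\]
The intervals $[s,u]$ and $[v,t]$ have fewer steps and length at most $\tau/2$. By induction,
\[
R_{s,t}\le e^{(C+2^{-\alpha}\kappa)\tau^\alpha}\big((2C+2^{1-\theta}A)\tau^\theta+\varepsilon_{s,t}\big),
\]
which is \eqref{claim}.

Now let $s$ be the first point of $\pi$. If all points before $y_t$ lie in $B_2$, then \eqref{claim} gives $|y_t|\le1+C\delta^\alpha+2A\delta^\theta+\frac12\le2$. So the whole chain lies in $B_2$, and \eqref{claim} yields \eqref{apriori}.
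\end{proof}

Call a chart \emph{good} if it contains the Euclidean ball $B_3\subset\R^d$. Any chart becomes good when centred at one of its points and suitably rescaled. Fix a good chart. By \eqref{af}, there is $c>0$ such that, for small $\tau$, the derivatives of orders $0,1,2$ of
\begin{equation}\label{fg}
\mu_{s,t}-\id\ \text{ on }B_3\qquad\text{and}\qquad\mu_{u,t}\circ\mu_{s,u}-\mu_{s,t}\ \text{ on }B_2
\end{equation}
have norm at most $c\tau^\alpha$ and $c\tau^\theta$ respectively. Take $C=4c$, and take $\delta$ in \eqref{const} so small that these bounds hold for $\tau\le\delta$. Then Lemma \ref{bis} applies to $\mu$. (Outside $B_3$ we replace $\mu_{s,t}$ by the identity. These values are never used, because our chains stay in $B_2$.)

\begin{lem}\label{pair}
Let $y,z$ be chains for $\mu$ on the same partition of $[s,t]$. Suppose that both start in $B_1$ and that $\varepsilon=\err(y)+\err(z)\le\frac14$. Then
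\begin{equation}\label{stab}
|y_t-z_t|\le2|y_s-z_s|+8\varepsilon .
\end{equation}
If $\varepsilon=0$, then also
\begin{equation}\label{lip}
|(y_t-\mu_{s,t}y_s)-(z_t-\mu_{s,t}z_s)|\le2A\tau^\theta|y_s-z_s| .
\end{equation}
\end{lem}

\begin{proof}
Put $h=|y_s-z_s|+4\varepsilon$. If $h=0$, the chains coincide. Otherwise give $\R^d\times\R^d$ the norm
\[
\|(x,x')\|=\max\big(|x|,\ |x'|,\ |x-x'|/h\big).
\]
We check \eqref{hyp} for $\nu_{s,t}=\mu_{s,t}\times\mu_{s,t}$. Let $r\le3$, and let $f:B_r\to\R^d$ have derivatives of orders $0,1,2$ bounded by $\Lambda$. Then
\begin{equation}\label{div}
\frac{f(x)-f(x')}{h}=\Big(\int_0^1df\big(x'+\lambda(x-x')\big)\,d\lambda\Big)\,\frac{x-x'}{h}.
\end{equation}
On the ball $\|(x,x')\|\le r$, the first factor is bounded by $\Lambda$ and is $\Lambda$-Lipschitz for $\|\cdot\|$. The second is bounded by $3$ and is $1$-Lipschitz. So on this ball $f\times f$ is bounded by $3\Lambda$ and is $4\Lambda$-Lipschitz, whatever the value of $h$. Applied to the two maps in \eqref{fg}, this gives \eqref{hyp} with $C=4c$.

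The chain $(y,z)$ starts in the unit ball and has error at most $\varepsilon\max(1,1/h)\le\frac14$. By Lemma \ref{bis}, $\|(y_t,z_t)\|\le2$. Hence $|y_t-z_t|\le2h$, which is \eqref{stab}. If $\varepsilon=0$, then \eqref{apriori} for $(y,z)$ gives \eqref{lip}.
\end{proof}

\section{Proof of Theorem \ref{flow}}

\emph{Convergence.} Fix a good chart, $x\in B_1$ and $\tau\le\delta$. For a partition $\pi$ of $[s,t]$, let $y^\pi$ be the chain with error $0$ that starts at $x$. It stays in $B_2$ and ends at $\mu^\pi_{s,t}x$. If $\pi'$ refines $\pi$, then by \eqref{apriori} the restriction of $y^{\pi'}$ to $\pi$ has error at most $2A\delta|\pi|^{\theta-1}\le\frac14$. So \eqref{stab} gives
\[
|\mu^{\pi'}_{s,t}x-\mu^\pi_{s,t}x|\le16A\delta|\pi|^{\theta-1}.
\]
Any two partitions have a common refinement. Hence $\mu^\pi_{s,t}$ converges uniformly on $B_1$, as $|\pi|\to0$, to a continuous map $\eta_{s,t}:B_1\to B_2$.

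Neither $\mu^\pi$ nor its limit in $M$ depends on a chart. So $\eta$ is well defined on the admissible domain $\Omega$ formed by the union, over all good charts, of the sets $\{\tau<\delta,\ x\in\operatorname{int}B_1\}$.

\smallskip
\emph{Estimates.} Passing to the limit in \eqref{apriori} and \eqref{lip} shows that, on $B_1$, the map $\eta_{s,t}-\mu_{s,t}$ is bounded by $2A\tau^\theta$ and is $2A\tau^\theta$-Lipschitz. This is \eqref{close} on $B_1$. It gives \eqref{davie} on $B_1$, by \eqref{one} and because $\phi$ is Lipschitz on $B_3$. A general compact set is covered by the interiors of finitely many such balls. (For the Lipschitz bound, sufficiently close points share a ball, and the supremum bound handles the other pairs.) Applying \eqref{apriori} to partitions containing two given times $u\le v$, we also get
\[
|\eta_{s,v}x-\eta_{s,u}x|\le C(v-u)^\alpha+2A(v-u)^\theta ,
\]
so the trajectories are $\alpha$-H\"older.

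\smallskip
\emph{Flow property.} Suppose that $(s,t,x)$ and $(u,t,w)$ lie in $\Omega$, where $w=\eta_{s,u}x$. For fine partitions $\pi$ of $[s,u]$ and $\pi'$ of $[u,t]$,
\[
\mu_{s,t}^{\pi\cup\pi'}x=\mu^{\pi'}_{u,t}(\mu^\pi_{s,u}x).
\]
As the meshes tend to $0$, we have $\mu^\pi_{s,u}x\to w$, and $\mu^{\pi'}_{u,t}$ converges uniformly near $w$ to the continuous map $\eta_{u,t}$. Hence $\eta_{s,t}x=\eta_{u,t}w$.

\smallskip
\emph{Uniqueness.} Let $\zeta$ be a local flow satisfying \eqref{davie}. Taking $\tau=0$ shows that $\zeta_{s,s}=\id$. Fix a good chart, and apply \eqref{davie} to a function $\chi$ equal to $1$ on $B_1$ and supported in $B_2$. We get $\chi\circ\zeta_{s,t}=1+O(\tau^\alpha)$ on $B_1$, so $\zeta_{s,t}(B_1)\subset B_2$ for small $\tau$.

Thus, for small $\tau$ and all $x\in B_1$, the path $z_u=\zeta_{s,u}x$ stays in $B_2$ and satisfies $z_v=\zeta_{u,v}z_u$ for $s\le u\le v\le t$. Apply \eqref{davie} to functions equal to the coordinates near $B_2$, and compare with \eqref{one}:
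\[
|z_v-\mu_{u,v}z_u|=O\big((v-u)^\theta\big).
\]
So the restriction of $z$ to $\pi$ has error $O(|\pi|^{\theta-1})$, and \eqref{stab} gives $\zeta_{s,t}x=\lim\mu^\pi_{s,t}x=\eta_{s,t}x$.

Hence $\zeta=\eta$ on each compact set for small $\tau$. Finally, let $(s,t,x)$ lie in both domains. Apply this to the compact set $\{\eta_{s,u}x:s\le u\le t\}$, cut $[s,t]$ into short steps, and use the two flow properties at each step. This gives $\zeta_{s,t}x=\eta_{s,t}x$. \qed

\section{The pseudo bialgebra map of a connection}\label{trees}

Let $H$ be spanned by the ordered forests $f=\sigma_1\cdots\sigma_k$ of planar rooted trees with vertices labelled in $\{1,\dots,n\}$. Let $[f]_i$ be the tree obtained by attaching $f$ to a new root labelled $i$. Let $f\curvearrowright\sigma$ be the sum over all ways to attach the trees of $f$ to vertices of $\sigma$ as leftmost children, keeping their order at each vertex. Define $\star$ by $[f\star g]_i=f\curvearrowright[g]_i$, and let $\Delta$ be the deshuffle coproduct, for which trees are primitive. This is a connected graded cocommutative Hopf algebra \cite{GL89}, denoted $\mathcal H^g_{MKW}$ in \cite{KL}.

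Let $\nabla$ be any connection on $M$, and let $V_1,\dots,V_n$ be smooth vector fields. For $W$ a function or a vector field, define recursively
\[
D_1W=W,\qquad D_{\sigma_1\cdots\sigma_k}W=\nabla^kW(V_{\sigma_1},\dots,V_{\sigma_k}),\qquad V_{[f]_i}=D_fV_i ,
\]
and extend linearly. Let $F(f)$ be the restriction of $D_f$ to functions.

\begin{thm}[{\cite[Theorem 5.9]{KL}}]
$F$ is a pseudo bialgebra map, and $V_{\rho\curvearrowright\sigma}=\nabla_{V_\rho}V_\sigma$ for all trees $\rho,\sigma$.
\end{thm}

The link between grafting and covariant differentiation is older; see \cite{GL05,HP,AEMM}. The proof below is short because it treats functions and vector fields together.

\begin{proof}
For a tree $\rho$ and a forest $f=\sigma_1\cdots\sigma_k$, the definitions of $\star$ and of $\nabla^{k+1}$ say that
\begin{align}
\rho\star f&=\rho f+\sum_j\sigma_1\cdots(\rho\curvearrowright\sigma_j)\cdots\sigma_k,\label{star}\\
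D_\rho D_fW&=D_{\rho f}W+\sum_j\nabla^kW(V_{\sigma_1},\dots,D_\rho V_{\sigma_j},\dots,V_{\sigma_k}).\label{nabla}
\end{align}
We prove $D_\rho D_f=D_{\rho\star f}$ by induction on the number of vertices of $f$. If $\sigma_j=[g]_i$, the induction hypothesis for $g$ gives
\[
D_\rho V_{\sigma_j}=D_\rho D_gV_i=D_{\rho\star g}V_i=V_{\rho\curvearrowright\sigma_j}.
\]
So \eqref{star} and \eqref{nabla} match term by term. This completes the induction and proves the grafting formula.

By \eqref{star} and induction on the number of trees in a forest, trees generate the algebra $(H,\star)$. Hence $F$ is multiplicative. Since $\Delta$ is multiplicative too, the elements $a$ with $F(a)(\phi\psi)=\sum F(a')\phi\cdot F(a'')\psi$ for all $\phi,\psi$ form a unital subalgebra. It contains the trees, which are primitive and act as vector fields. So it is all of $H$.
\end{proof}

\end{document}
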